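\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Higher-order interactions sustain permanent drifting chimeras without phase lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that three-body interactions create chimera patterns in a nonlocal ring of identical Kuramoto oscillators with no phase lag. The reported patterns are disordered in space, but their oscillators share one frequency. In this letter we prove that the same ring supports chimeras in the original sense: an in-phase domain coexists with an incoherent arc of drifting oscillators. They exist on every sufficiently large ring, for every relative coupling radius between $0$ and $1/2$, when attractive three-body coupling dominates. They last forever at finite size, from an open set of initial conditions, and form exponentially many attractors. The drifting arc contains a fixed positive fraction of the oscillators, and the shape of its frequency profile can be prescribed to any accuracy. The proof uses neither a continuum ansatz nor numerical computation.
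\end{abstract}

\maketitle

\paragraph*{Introduction.}

In many networked systems, the influence of one unit on another depends on the state of a third. Such group effects are conveniently placed on a \emph{simplicial complex}, whose triangles and tetrahedra carry three-body and four-body interactions \cite{battiston}. They change the way oscillators synchronize. Three-body coupling produces a vast number of stable antiphase configurations, which can store information \cite{tanaka,skardal}, and it alters the stability and bifurcations of twisted states on rings \cite{bbk}.

A \emph{chimera state} is a splitting of identical oscillators into a coherent and an incoherent domain. In the original example \cite{kb,as}, the coherent oscillators are locked, while the others drift past them at frequencies that depend on position. On a finite ring these states are observed to be long transients \cite{wolfrum}, although simulations indicate that a second harmonic in the coupling can make them persist \cite{suda}. Attractors with unequal frequencies, called weak chimeras, have been established in small or modular pairwise networks \cite{ab,ba}. All of these examples have a phase shift in the coupling. Without one, the pairwise Kuramoto ring is a gradient system \cite{wiley}.

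Kundu and Ghosh \cite{kg} discovered numerically that simplicial interactions produce coexisting ordered and disordered domains at zero phase lag. They identified these patterns by a spatial statistic, and the examples in their main text are stationary. Zhang \emph{et al.} \cite{zhang} later examined the frequencies of such patterns on a closely related ring. They found every oscillator phase locked, with the whole pattern either frozen or rotating rigidly, in contrast to traditional chimeras. Locked rotating states also occur in other three-body rings \cite{quant}. Chimeras have further been studied on hyperrings \cite{muolo} and in two populations with higher-order coupling \cite{kar,yi}. In particular, Yi \emph{et al.} \cite{yi} solved a purely triadic two-population model in the thermodynamic limit. Their breathing chimeras are neutrally stable and require $\mu<\sqrt{\sin\alpha}$, where $\mu$ is the coupling between the populations and $\alpha$ is the lag. They therefore disappear at $\alpha=0$.

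These works leave open whether higher-order interactions can replace the phase lag in its original role, which is to make part of the ring drift. Here we prove that they can, in the model of Ref.~\cite{kg}. To our knowledge, drifting chimeras have been neither proved nor reported for this model. We construct a trapping region for the finite system, determine the frequencies of all solutions in it, and show that the order parameter of the drifting arc can be made arbitrarily small.

\paragraph*{Higher-order Kuramoto ring with nonlocal coupling.}

Place $N$ oscillators on a ring, and let $A_{ij}=1$ if $i\ne j$ are at most $P$ sites apart and $A_{ij}=0$ otherwise. Let $B_{ijk}=A_{ij}A_{ik}A_{jk}$ indicate the triangles of this graph, and let $C_{ijkl}$ indicate its tetrahedra. We study
\begin{align}
\dot\theta_i={}&\omega+\zeta_i(t)+\frac{\epsilon_1}{k_1}\sum_j A_{ij}\sin(\theta_j-\theta_i)\nonumber\\
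&+\frac{\epsilon_2}{k_2}\sum_{j,k}B_{ijk}\sin(\theta_j+\theta_k-2\theta_i)\nonumber\\
&+\frac{\epsilon_3}{k_3}\sum_{j,k,l}C_{ijkl}\sin(\theta_j+\theta_k+\theta_l-3\theta_i),
\label{model}
\end{align}
where $k_q$ is the number of nonzero coefficients in the $q$th sum. The model of Ref.~\cite{kg} has $\zeta_i=0$. We allow continuous disturbances $\zeta_i(t)$ in order to prove robustness as well. Phases are followed continuously on the real line when frequencies are measured.

Two standard obstructions apply when $\zeta_i=0$. If $\epsilon_2=\epsilon_3=0$, a bounded potential decreases at the rate $\sum_i(\dot\theta_i-\omega)^2$. The Cauchy--Schwarz inequality then gives $\theta_i(t)=\omega t+O(\sqrt t)$ as $t\to\infty$, so all mean frequencies agree. If instead the graph is complete, permutation symmetry makes each set $\{\theta_i=\theta_j \bmod 2\pi\}$ invariant, and all phase differences stay bounded \cite{ab}. Drift thus needs both a higher-order term and a coupling that is not global.

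\paragraph*{Results.}

The shape of the chimera is specified by a continuous function $g:[0,1]\to[0,2]$, through the frequency profile
\begin{equation}
F(\xi)=\sqrt{\max\{1-g(\xi)^2,\,0\}}.
\end{equation}
Every continuous $F:[0,1]\to[0,1]$ has this form.

\begin{theorem}
Fix $g$, $s\in(0,1/4)$ and $\eta\in(0,1)$. There are positive constants $\kappa$, $c$, $N_0$ with the following property. Suppose that $N\ge N_0$, $\epsilon_2>0$, and
\begin{gather}
s\le P/N\le 1/2-s,\label{range}\\
|\epsilon_1|+|\epsilon_3|+\sup_{i,t}|\zeta_i(t)|\le\kappa\epsilon_2.\label{dom}
\end{gather}
Then there are disjoint arcs $\cC$ and $\cI$ of the ring, with $|\cC|\ge(1-\eta)(N-2P)$ and $n=|\cI|\ge cN$, a number $\Delta\ge c\epsilon_2$, and a nonempty open set $U\subset\mathbb T^N$, such that every solution of Eq.~\eqref{model} starting in $U$ remains in $U$ and satisfies (i)--(iii).

(i) \emph{Coherence.} Any two phases in $\cC$ are within $\eta$ of each other at all times $t\ge0$. For $j\in\cC$,
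\[
\limsup_{t\to\infty}\,|\theta_j(t)/t-(\omega-\Delta)|\le\eta\Delta .
\]

(ii) \emph{Drift.} If $i$ is the $l$th oscillator of $\cI$ and $j\in\cC$, then
\[
\limsup_{t\to\infty}\left|\frac{\theta_i(t)-\theta_j(t)}{t}-\Delta\, F(l/n)\right|\le\eta\Delta .
\]
If $g(l/n)\ge1+\eta$, then $\theta_i-\theta_j$ is bounded.

(iii) \emph{Incoherence.} If every level set of $F$ has measure zero, then
\[
\limsup_{t\to\infty}\frac1t\int_0^t\Big|\frac1n\sum_{i\in\cI}e^{\ii\theta_i(t')}\Big|^2dt'\le\eta .
\]

There are at least $2^{P/2}$ pairwise disjoint choices of $U$. When $\zeta_i=0$, each contains a compact, invariant, asymptotically stable set that attracts all of it.
\end{theorem}

The choice $g(\xi)=|2\xi-1|$ gives the arc-shaped profile $F=2\sqrt{\xi(1-\xi)}$ typical of classical chimeras, and (iii) applies. A function $g$ that oscillates between $0$ and $2$ gives a multichimera with any desired number of drifting domains, separated by locked ones. The same Eq.~\eqref{model} with $\epsilon_1=\epsilon_3=0$ realizes all these shapes for large $N$, and the initial condition selects among them.

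Reference~\cite{kg} uses the strengths $\epsilon'_q=\epsilon_q/k_q$. Since $k_1=2P$ and $k_2\ge3P(P-1)$, condition \eqref{dom} holds for large $N$ at \emph{every} fixed point $(\epsilon'_1,\epsilon'_2)$ with $\epsilon'_2>0$, when $\epsilon_3=\zeta_i=0$.

The construction starts from a known symmetry \cite{tanaka,skardal}: shifting an oscillator by $\pi$ preserves the three-body force that it feels and reverses the force that it exerts. A balanced antiphase group therefore exerts no force, a fact also used in Ref.~\cite{yi}. We fill an arc of about $2P$ sites with antiphase pairs, so that the mean field nearly vanishes at its center. A small block locked at phase $\pi/2$ makes the entire locked population rotate, which supplies the detuning normally provided by the lag. As in Ref.~\cite{kb}, oscillators drift where the field is weaker than this detuning. The main difficulty is to keep the drifting oscillators from eventually destroying the pattern. We arrange that their leading effect on their own field cancels, whatever their phases are.

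\medskip\noindent\emph{Local fields.}
Pass to the frame rotating at $\omega$, and use the time $\tau=\Lambda t$ with $\Lambda=\epsilon_2P^2/k_2\ge\epsilon_2/4$. A prime now denotes $d/d\tau$. Put $a_{ij}=A_{ij}+\delta_{ij}$ and $b_{ijk}=a_{ij}a_{ik}a_{jk}$, and say that $i$ \emph{sees} $j$ if $a_{ij}=1$. For each $i$, the tensors $b$ and $B$ differ in $6P+1$ entries. Hence
\begin{equation}
\begin{gathered}
\theta_i'=\operatorname{Im}\big(H_ie^{-2\ii\theta_i}\big)+f_i,\\
H_i=P^{-2}\sum_{j,k}b_{ijk}e^{\ii(\theta_j+\theta_k)},
\end{gathered}
\label{field}
\end{equation}
with $|f_i|\le4\kappa+7/P$. The sums for $H_i$ and $H_{i+1}$ differ in at most $8P+2$ terms, so in every state
\begin{equation}
|H_{i+1}-H_i|\le10/P.\label{lip}
\end{equation}

The constants are chosen in the following order. First take $0<\beta\le\eta^2/5$. For (iii) we impose one more bound on $\beta$, which depends only on $g$ and $\eta$ and is given in the Supplemental Material. Next take $\gamma:[0,1]\to[0,2]$ with $|\gamma-g|\le\beta$ and with a Lipschitz constant $K\ge1$. Then take $h>0$ sufficiently small, and set
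\[
\kappa=h^{12},\qquad N_0=h^{-12}/s .
\]
Thus $1/P\le h^{12}$ and $f_i=O(h^{12})$. From now on, constants in $O(\cdot)$ depend only on $s$ and $K$.

\medskip\noindent\emph{The pattern.}
Give site $i$ the position $x_i=i/P$ on a circle of length $L=N/P$, represented by $[-1,L-1)$. Two sites see each other when their distance is at most $1$. The \emph{mass} of a set is its number of sites divided by $P$. For an interval it equals the length up to $1/P$. Define
\[
M=L-2,\quad v=\frac{h^4}{M},\quad \Omega=2hv,\quad w=(K+4)v .
\]
By Eq.~\eqref{range}, $4s\le M\le1/s$. Divide the ring as follows, with reference phases $\theta_i^*$.
\begin{center}
\begin{tabular}{lll}
\hline
set & positions & $\theta_i^*$\\
\hline
core $\cC$ & $(1+w,\,L-1)$ & $0$\\
code layer $G$ & $(1,\,1+w]$ & $0$ or $\pi$\\
right block $S_+$ & $[s,\,s+h]$ & $0$\\
left block $S_-$ & $[-s-h,\,-s]$ & $\pi$\\
motor $Q$ & $[-h-h^3,\,-h]$ & $\pi/2$\\
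free zone $D$ & $[-4v,\,w]$ & none\\
passive set $W$ & rest of $[-1,1]$ & see below\\
\hline
\end{tabular}
\end{center}
The arc $\cI\subset D$ consists of the sites in $[2v,(K+2)v]$. Write $R=\cC\cup G\cup S_+\cup S_-$ and $\sigma_i=e^{\ii\theta_i^*}=\pm1$ for $i\in R$.

The signs in $G$ encode the profile. Let $m$ be the continuous function with $m(0)=0$, $m(w)=2v$ and
\[
m(2v+Kv\xi)=v\gamma(\xi),\qquad 0\le\xi\le1,
\]
which is linear on $[0,2v]$ and on $[(K+2)v,w]$, and has slope $1$ beyond $w$. It is $1$-Lipschitz. Give the $l$th site of $G$ the sign $+1$ if the sum of the preceding signs in $G$ is at most $Pm(l/P)$, and $-1$ otherwise. By induction, the sum of the first $l$ signs is within $1$ of $Pm(l/P)$. Since all core signs are $+1$,
\begin{equation}
\frac1P\sum_{1<x_j\le1+x}\sigma_j=m(x)+O(1/P),\quad 0\le x\le s.
\label{code}
\end{equation}

Define a reference field, writing $y=-x_i$, by
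\[
H_i^*=\begin{cases}
2hm(x_i)+m(x_i)^2,&0\le x_i\le s,\\
y(y-2h)+2\ii h^3\min(y,h),&0\le y\le s,\\
P^{-2}\sum_{j,k\in\cC}b_{ijk},&s<|x_i|\le1.
\end{cases}
\]
Here and below, a star marks a reference value and does not denote conjugation. The set $W$ consists of five arcs. Split each into consecutive pairs $(i,i+1)$, leaving at most one single site. For a single site or the first site of a pair, let $\theta_i^*$ be either value of $\frac12\arg H_i^*$ modulo $2\pi$; Lemma~\ref{Lfield} shows that $H_i^*\neq0$. For the second site of a pair put $\theta_{i+1}^*=\theta_i^*+\pi$.

\medskip\noindent\emph{The trapping region.}
For $i\in R$ let $\varphi_i=\theta_i-\theta_i^*$, and define the collective phase
\begin{equation}
\Phi=\sum_{i\in R}\sigma_i\varphi_i\Big/\sum_{i\in R}\sigma_i .
\end{equation}
Here $P^{-1}\sum_{i\in R}\sigma_i=M+O(h^4)$. For $i\in Q\cup W$ let $\psi_i=\theta_i-\theta_i^*-\Phi$. The linearized pull of the core on $R$ is
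\[
(\cL\varphi)_i=P^{-2}\sum_{j,k\in\cC}b_{ijk}(\varphi_j+\varphi_k-2\varphi_i),\quad i\in R.
\]
Write $\osc\varphi=\max_R\varphi_i-\min_R\varphi_i$. The next lemma is proved in the Supplemental Material.

\begin{lemma}\label{Lmix}
There are $C_0,c_0>0$, depending only on $s$, such that $\osc(e^{\tau\cL}\varphi)\le C_0e^{-c_0\tau}\osc\varphi$ for all $\tau\ge0$.
\end{lemma}

Consequently the seminorm $\|\varphi\|=\sup_{\tau\ge0}e^{c_0\tau}\osc(e^{\tau\cL}\varphi)$ satisfies
\begin{equation}
\begin{gathered}
\osc\varphi\le\|\varphi\|\le C_0\osc\varphi,\\
\|e^{\tau\cL}\varphi\|\le e^{-c_0\tau}\|\varphi\|.
\end{gathered}
\label{norm}
\end{equation}
Define $U\subset\mathbb R^N$ by
\begin{subequations}\label{trap}
\begin{align}
\|\varphi\|&<h^3,\label{Ta}\\
|\psi_i|&<h &&(i\in Q),\label{Tb}\\
|\psi_i|&<\pi/8&&(i\in W),\label{Tc}\\
|\psi_{i+1}-\psi_i|&<h^6&&(\text{each pair in }W).\label{Td}
\end{align}
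\end{subequations}
The set in the theorem is its projection to the torus. It is open and contains the reference pattern. \emph{No condition is imposed on the phases in $D$}, so all the estimates below hold however those phases move. Since $R$ has mass $M+O(h)$, Eq.~\eqref{Ta} implies $|\varphi_i-\Phi|\le2h^3$ on $R$.

\begin{lemma}\label{Lfield}
Let $\hat H_i=H_ie^{-2\ii\Phi}$. The following hold in $U$.

(a) Deleting the terms with $j\in W$ or $k\in W$ changes each $H_i$ by $O(h^6)$.

(b) If $|x_i|\le s$, then
\[
\hat H_i=H_i^*+O(h^6+h^4|x_i|+h^3x_i^2).
\]

(c) If $i\in W$, then $|H_i^*|\ge2\Omega$ and $\hat H_i=H_i^*[1+O(h)]$.
\end{lemma}

\noindent\emph{Proof.}
(a) Fix $i$ and $k$. The sites $j$ seen by both form an intersection of two arcs, which splits at most four pairs. There are at most five single sites, and a complete pair has $|e^{\ii\theta_j}+e^{\ii\theta_{j+1}}|<h^6$. So the sum over $j\in W$ is $O(Ph^6+1)$. Summing over the $2P+1$ sites $k$ seen by $i$ and dividing by $P^2$ gives $O(h^6)$. The terms with $k\in W$, $j\notin W$ are treated in the same way.

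(b) Discard $W$ by (a), and write $Z_Y=P^{-1}\sum_{j\in Y}e^{\ii(\theta_j-\Phi)}$. The sites of $X=S_+\cup S_-\cup Q\cup D$ all see each other and are all seen by $i$. We have
\[
Z_{S_\pm}=\pm h+O(h^4),\quad Z_Q=O(h^3),\quad Z_D=O(h^4).
\]
The two blocks cancel, so the terms with $j,k\in X$ sum to $Z_X^2=O(h^6)$. The other sites seen by $i$ form an end segment $E$ of $(1,L-1)$ of length $|x_i|$, and they also see each other. Only a mass $O(h^4)$ of $E$ sees any site of $D$, so the terms joining $E$ and $D$ give $O(h^8)$. Since $M\ge4s$, no site of $E$ sees a site of $X$ the other way around the ring.

For $x_i=x\ge0$ we have $E=(1,1+x]$, and Eq.~\eqref{code} gives $Z_E=m(x)+O(h^3x+1/P)$. Each site of $E$ sees all of $S_+$ and none of $S_-\cup Q$. The remaining terms are therefore $2Z_EZ_{S_+}+Z_E^2$. This gives (b), because $|m(x)|\le x$.

For $x_i=-y\le0$ we have $E=[-1-y,-1)$ modulo $L$, and $Z_E=y+O(h^3y+1/P)$. Each site of $E$ sees all of $S_-$ and none of $S_+$. The terms $2Z_EZ_{S_-}+Z_E^2$ give $y(y-2h)$ within the stated error. A motor site at $-p$ sees a mass $\min(y,p)+O(1/P)$ of $E$, and each such term has phase factor $\ii+O(h)$. These terms sum to $2\ii h^3\min(y,h)+O(h^6+h^4y)$.

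(c) Suppose first that $w<x_i\le s$. Then $m(x_i)=x_i-(K+2)v$ is at least $2v$ and at least $2x_i/(K+4)$. If $4v<y\le h$, then $|H_i^*|\ge hy$. If $3h\le y\le s$, then $|H_i^*|\ge y^2/3$. In these three cases $|H_i^*|\ge4hv=2\Omega$ and $h|x_i|+x_i^2=O(|H_i^*|)$. Since $h^6=O(h\Omega)$, the error in (b) is $O(h)|H_i^*|$.

If $h\le y\le3h$, the imaginary part gives $|H_i^*|\ge2h^4\ge2\Omega$, and the error in (b) is $O(h^5)$.

Finally, a site with $s<|x_i|\le1$ sees a core arc of length $s-w$, so $H_i^*\ge s^2/4$. The sites outside $\cC\cup W$ have mass $O(h)$, and hence $\hat H_i=H_i^*+O(h)$.\eop

The next lemma shows that the locked oscillators rotate, although the equations contain no lag.

\begin{lemma}\label{Lrot}
In $U$ we have $\varphi_i'=(\cL\varphi)_i+O(h^4)$ for $i\in R$, and
\begin{equation}
\Phi'=-\Omega\,[1+O(h)].\label{rot}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
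For $i\in R$, Lemma~\ref{Lfield}(a) gives
\begin{equation}
\varphi_i'=P^{-2}\!\sum_{j,k\notin W}\! b_{ijk}\sin(\theta_j+\theta_k-2\varphi_i)+O(h^6).
\label{phieq}
\end{equation}
A site of $Q\cup D$ sees only a mass $O(h)$ of sites outside $W$. Terms with an index in $Q\cup D$ therefore contribute $O(h^3\cdot h)$. For $j,k\in R$ the sine equals
\[
\sigma_j\sigma_k(\varphi_j+\varphi_k-2\varphi_i)+O(h^9),
\]
which is $O(h^3)$. As $R\setminus\cC$ has mass $O(h)$, restricting $j,k$ to $\cC$ costs $O(h^4)$. This proves the first claim.

Now multiply Eq.~\eqref{phieq} by $\sigma_i/P$ and sum over $i\in R$. The left side becomes $[M+O(h^4)]\Phi'$. On the right, the symmetry of $b_{ijk}$ gives the exact cancellation
\[
\sum_{i,j,k\in R}b_{ijk}\sigma_i\sigma_j\sigma_k(\varphi_j+\varphi_k-2\varphi_i)=0,
\]
so the terms with $j,k\in R$ contribute $O(h^9)$. Terms with an index in $D$ contribute $O(h^4\cdot h^2)$, because that index must see both of the others. Terms with $j,k\in Q$ contribute $O(h^6\cdot h)$. What remains is
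\[
2P^{-3}\sum_{k\in Q}\sum_{i,j\in R}b_{ijk}\sigma_i\sigma_j\cos\big(\psi_k+O(h^3)\big).
\]
Replacing the cosine by $1$ costs $O(h^5\cdot h^2)$. Let $x_k=-p$, with $h\le p\le h+h^3$. Within $R$, the site $k$ sees $S_+$, $S_-$ and a core segment of length $p$. That segment sees $S_-$ but not $S_+$. Hence
\begin{align*}
P^{-2}\sum_{i,j\in R}b_{ijk}\sigma_i\sigma_j&=(h-h)^2-2hp+p^2+O(1/P)\\
&=-h^2+O(h^6).
\end{align*}
The motor has mass $h^3+O(1/P)$, so the whole right side is $-2h^5+O(h^6)$. Since $\Omega=2h^5/M$, Eq.~\eqref{rot} follows.\eop

\begin{lemma}\label{Ltrap}
The set $U$ is forward invariant. After a time that is uniform over $U$, every solution lies in the closed set $U'$ on which each left side of Eq.~\eqref{trap} is at most $0.9$ times its bound.
\end{lemma}

\noindent\emph{Proof.}
We show that, in $U$, each left side decreases at a rate bounded away from zero whenever it exceeds $0.9$ times its bound. This excludes a first exit from $U$ and proves both claims. Derivatives of seminorms and absolute values are upper right derivatives.

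By Eq.~\eqref{norm} and Lemma~\ref{Lrot}, $\|\varphi\|'\le-c_0\|\varphi\|+O(h^4)$. This settles Eq.~\eqref{Ta}.

For $i\in Q$, Lemma~\ref{Lfield}(b) gives $\hat H_i=-h^2+O(h^4)$. Since $e^{-2\ii\theta_i^*}=-1$,
\[
\psi_i'=-h^2\sin2\psi_i+O(h^4).
\]
For $0.9h\le|\psi_i|\le h$ the first term has order $h^3$ and points toward zero. This settles Eq.~\eqref{Tb}.

Let $(i,i+1)$ be a pair, and put $\rho=|H_i^*|\ge2\Omega$. By Eq.~\eqref{lip}, both $\psi_i$ and $\psi_{i+1}$ satisfy $\psi'=V(\psi,\tau)+O(h^{12})$ with the same function
\[
V=-\Phi'+\operatorname{Im}\big(\hat H_ie^{-2\ii\theta_i^*-2\ii\psi}\big).
\]
A single site $i$ satisfies this equation too. Lemmas~\ref{Lfield}(c) and \ref{Lrot} give
\begin{align*}
V&=-\rho\,[\sin2\psi-\Omega/\rho+O(h)],\\
\partial_\psi V&=-2\rho\,[\cos2\psi+O(h)].
\end{align*}
We have $\sin(0.9\pi/4)>0.6$ and $\Omega/\rho\le1/2$, which settles Eq.~\eqref{Tc}. For $|\psi|\le\pi/8$ we also have $\partial_\psi V\le-\rho\le-2\Omega$. Thus $d=\psi_{i+1}-\psi_i$ obeys
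\[
|d|'\le-2\Omega|d|+O(h^{12}).
\]
Since $\Omega h^6$ has order $h^{11}$, this settles Eq.~\eqref{Td}.\eop

\noindent\emph{Proof of Theorem 1.}
Put $\Delta=\Lambda\Omega$. We have $|\cC|=(M-w)P+O(1)$, $MP=N-2P$ and $n=KvP+O(1)$. The stated bounds on $|\cC|$, $n$ and $\Delta$ follow, with $c=s^2h^5/2$. Solutions remain in $U$ by Lemma~\ref{Ltrap}, and (i) follows from Eqs.~\eqref{Ta} and \eqref{rot}.

The $l$th site $i$ of $\cI$ lies at $2v+Kv\xi$ with $\xi=l/n+O(h^8)$. Lemma~\ref{Lfield}(b) gives $\hat H_i=\Omega[\gamma(l/n)+O(h)]$. In the slow time $u=\Omega\tau$, the phase $\chi_i=\theta_i-\Phi$ therefore satisfies, for all $u\ge0$,
\begin{equation}
\frac{d\chi_i}{du}=1-g(l/n)\sin2\chi_i+e_i(u),\quad|e_i|\le2\beta.
\label{adler}
\end{equation}
For constants $\lambda>0$ and $g\ge0$, solutions of $d\chi/du=\lambda-g\sin2\chi$ have mean speed $\sqrt{\max\{\lambda^2-g^2,0\}}$. Compare Eq.~\eqref{adler} with the cases $\lambda=1\pm2\beta$, for which $|\lambda^2-1|\le5\beta$. The upper and lower mean speeds of $\chi_i$ are then within $\sqrt{5\beta}\le\eta$ of $F(l/n)$. If $g(l/n)\ge1+\eta>1+2\beta$, the right side of Eq.~\eqref{adler} is negative at $\chi_i\equiv\pi/4$ and positive at $\chi_i\equiv-\pi/4$ modulo $\pi$, so $\chi_i$ is bounded. The core phases stay within $2h^3$ of $\Phi$, which proves (ii). Statement (iii) is derived from Eq.~\eqref{adler} in the Supplemental Material.

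The set $W$ has mass $2-O(h)$, so it contains at least $P/2$ pairs. Each pair allows two choices of $\theta_i^*$, which differ by $\pi$. In $U$, the phase of $i$ relative to a core oscillator is within $\pi/8+2h^3$ of $\theta_i^*$. Different choices therefore give disjoint subsets of the torus.

Finally, the projection of $U'$ is a compact subset of the open projection of $U$. When $\zeta_i=0$, Lemma~\ref{Ltrap} shows that it is a trapping region for the flow. The intersection of its forward images is compact, invariant and asymptotically stable, and it attracts all of $U$.\eop

\paragraph*{Conclusion.}

Higher-order interactions were known to create spatial disorder in the Kuramoto ring without phase lag. We have proved that they also break frequency synchrony, permanently and in finite networks. The resulting chimeras have an in-phase core and a drifting arc with a freely chosen frequency profile. They exist for every relative radius in $(0,1/2)$, whereas both global coupling and purely pairwise coupling forbid drift. They survive weak pairwise and four-body terms, weak frequency disorder and weak forcing, with a tolerance independent of $N$. The undisturbed model is symmetric under $\theta_i\mapsto2\omega t-\theta_i$, so each chimera has a mirror image that drifts the other way. The state itself thus selects the direction that a phase lag would impose.

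The theorem is an existence and stability result for large rings. Its constants are not optimized: the drifting fraction and the tolerance $\kappa$ are small, and $N_0$ is very large. It does not cover the values $N=100$ and $P=2,3$ simulated in Ref.~\cite{kg}, nor does it say that random initial conditions are likely to reach these attractors. The smallest ring with a drifting chimera at zero lag, and the largest possible drifting fraction, remain to be determined.

\paragraph*{Supplemental Material: contraction of the core and incoherence of the drifting arc.}

Here we give the two remaining proofs.

\medskip\noindent\emph{Proof of Lemma~\ref{Lmix}.}
We use Doeblin's classical argument for Markov chains. The matrix $\cL$ has zero row sums and nonnegative off-diagonal entries. Hence $e^{\tau\cL}$ is stochastic and does not increase $\osc$.

The core has length between $3s$ and $1/s$. Cut it into $\nu=\lceil4/s^2\rceil$ consecutive cells of equal length $\ell$, so that $3s/\nu\le\ell\le s/4$. Each cell has at least $\ell P/2$ sites. A core site sees its own cell and the adjacent cells entirely. Every site of $R$ sees a core arc of length $s/2$, and hence at least one entire cell.

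Let $J=\cL+18\,\mathrm{Id}$. Because $2(2P+1)^2/P^2\le18$, the matrix $J$ is nonnegative, and
\[
J_{ij}\ge2P^{-2}\sum_{k\in\cC}b_{ijk}\qquad(j\in\cC).
\]
In particular, $J_{ij}\ge\ell/P$ whenever $i$ sees the entire cell of $j$. From any $i\in R$, one such step reaches a cell, and $\nu-1$ further steps reach any prescribed cell, with repetitions allowed. Summing over the intermediate sites gives
\[
(J^\nu)_{ij}\ge(\ell/P)^\nu(\ell P/2)^{\nu-1}\qquad(i\in R,\ j\in\cC).
\]
Entrywise, $e^{\cL}\ge e^{-18}J^\nu/\nu!$. So every entry of $e^{\cL}$ in a core column is at least $c_1/P$, where $c_1\in(0,1)$ depends only on $s$. There are at least $2sP$ such columns. All rows of $e^{\cL}$ thus share a common part of total weight at least $2sc_1$, and
\[
\osc(e^{\cL}\varphi)\le(1-2sc_1)\osc\varphi .
\]
Iterating this inequality proves the lemma.\eop

\noindent\emph{Proof of Theorem 1(iii).}
Consider the uncoupled equations
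\begin{equation}
d\chi_\xi/du=1-g(\xi)\sin2\chi_\xi,\qquad0\le\xi\le1,
\label{ideal}
\end{equation}
and define
\[
\Gamma_T(\xi,\tilde\xi)=\max\Big|\frac1T\int_0^Te^{\ii(\chi_\xi-\chi_{\tilde\xi})}\,du\Big|,
\]
where the maximum is over the two initial phases. This function is continuous on $[0,1]^2$ and is at most $1$.

If $F(\xi)>0$, the flow \eqref{ideal} is conjugate to a uniform rotation of speed $F(\xi)$. Its invariant density is proportional to $1/(1-g(\xi)\sin2\chi)$. This density has period $\pi$, so $e^{\ii\chi}$ has mean zero. Suppose that $F(\xi)$ and $F(\tilde\xi)$ are positive and their ratio is irrational. By Weyl's equidistribution theorem, time averages of continuous functions on the two-torus converge uniformly to their means under the product density. Thus $\Gamma_T(\xi,\tilde\xi)\to0$ as $T\to\infty$.

The level sets of $F$ are null, so by Fubini's theorem this convergence holds for almost every $(\xi,\tilde\xi)$. By dominated convergence we can fix $T$, depending only on $g$ and $\eta$, with $\iint\Gamma_T\le\eta/3$. The additional bound on $\beta$ is
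\[
\beta\le\eta e^{-4T}/3 .
\]

The right side of Eq.~\eqref{ideal} is $4$-Lipschitz in $\chi$. On any slow-time interval of length $T$, Gronwall's inequality keeps a solution of Eq.~\eqref{adler} within $\beta e^{4T}/2$ of the solution of Eq.~\eqref{ideal} with $\xi=l/n$ and the same starting value. Expanding the square, the average of $|n^{-1}\sum_{i\in\cI}e^{\ii\theta_i}|^2$ over that interval is at most
\[
\frac1{n^2}\sum_{l,\tilde l=1}^n\Gamma_T(l/n,\tilde l/n)+\beta e^{4T}.
\]
Since $n\ge sh^{-8}/2$, the Riemann sum is at most $2\eta/3$ for small $h$. The average over every interval of length $T$ is therefore at most $\eta$, which proves (iii).\eop

\end{document}
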